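# Pulse Bifurcations and Instabilities near a T-Point: Rigorous Results for Large Ring Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study traveling pulses of the Bär–Eiswirth excitable medium on a ring of length $L$. Near a T-point the pulse carries a plateau of an unstable state, of length $L_B$. Computations by Or-Guil, Krishnan, Kevrekidis and Bär indicated that the ring replaces a non-spiraling T-point by two saddle-node bifurcations. We prove that, for a nondegenerate T-point and large $L$, there is at most one. If the excitation front is stable in a weighted norm, the pulse is stable up to a sharp threshold $L_B=\theta_*L+O(1)$, with $\theta_*$ explicit, and unstable beyond it. Stability is lost either at the unique saddle-node or, if there is none, through an oscillatory instability with frequency of order $1/L$. The sides from which the two pulse branches on the line approach the T-point decide which occurs. We also find the limiting eigenvalue distribution in $\operatorname{Re}\lambda>-1$ for every value of $L_B/L$, and we count the saddle-nodes of a spiraling branch up to a bounded error.

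## I. Introduction

Excitable media support pulses that travel on a stable rest state $A$. If the kinetics also has an unstable homogeneous state $B$, a pulse can grow a long shoulder at $B$ and break down by emitting pulses backwards. This backfiring was observed in a model of catalytic CO oxidation [1]. It was traced in [2] to a T-point [3], where the traveling wave equation has a heteroclinic loop between $A$ and $B$.

On the infinite line, Sandstede and Scheel [4] and Nii [5] showed that such pulses can be stable however long the shoulder is. The instability of $B$ may be merely convective in the frame of the pulse, so that perturbations are left behind.

On a ring they return. Or-Guil, Krishnan, Kevrekidis and Bär [6] examined this situation numerically. For a non-spiraling branch (their case I) they reported two saddle-nodes with a very narrow hysteresis, the first of which ends stability. For a spiraling branch (case II) they reported a cascade of saddle-nodes. They also noted that the theory on the line no longer describes the spectrum once the shoulder fills a sizeable part of the ring.

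To our knowledge this regime has had no rigorous stability theory. The large-period results of [7–9] keep a limiting pulse fixed and do not let both plateaus grow. Lin's method constructs periodic orbits near heteroclinic loops [10, 11] and leads to bifurcation equations of the form (9) below, but these works do not treat stability in the PDE. Eigenvalue accumulation for canard pulses on the line is proved in [12], and stable wave trains made of unstable fronts are computed in [13]. Spectral curves of the type in Theorem 2 are known for the Hatano–Nelson chain [14], from which we borrow the potential-theoretic argument, and for linear lattice rings made of homogeneous domains [15].

In this paper we obtain the branch, its folds and its spectrum uniformly in both plateau lengths $L_A$ and $L_B$. The mechanism is a feedback loop. A slow perturbation is amplified by $e^{\beta L_B}$ on the unstable plateau, damped by $e^{-\alpha L_A}$ on the stable one, and multiplied by a constant $R_0$ in crossing the two interfaces. Stability ends when the total gain has modulus one. Positive feedback gives a fold, and negative feedback gives an oscillation. The key step is an identity that expresses $R_0$ through the bifurcation diagram on the line.

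As in [4], the existence and nondegeneracy of the T-point are hypotheses. For this model the evidence for them is numerical [2, 6].

## II. Model and Methods

### A. Equations

The model is
$$
\partial_tu=\partial_x^2u+F(u,v),\qquad \partial_tv=f(u)-v,\qquad F=\frac1\epsilon\,u(1-u)\Big(u-\frac{b+v}{a}\Big),\tag{1}
$$
with period $L$. The $C^1$ function $f$ equals $0$ for $u<1/3$, $1-6.75u(u-1)^2$ for $1/3\le u\le1$, and $1$ for $u>1$. We fix $a,b$ with $0<u_B=b/a<1/3$ and consider the states $A=(0,0)$ and $B=(u_B,0)$.

Waves in $z=x-ct$, $c>0$, satisfy
$$
u''+cu'+F(u,v)=0,\qquad cv'+f(u)-v=0,\tag{2}
$$
a system for $U=(u,u',v)$ with parameters $p=(c,\epsilon)$. The eigenvalue problem, for $Y=(r,r',s)$, is
$$
r''+cr'+F_ur+F_vs=\lambda r,\qquad cs'+f'(u)r-s=\lambda s.\tag{3}
$$
Where $u<1/3$, $s$ is a multiple of $e^{\kappa z}$ with $\kappa=(1+\lambda)/c$. For $s=0$ there remains
$$
r''+cr'+F_ur=\lambda r.\tag{4}
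$$

Let $\Phi(\lambda)$ be the monodromy matrix of (3). The spectrum on the ring consists of the zeros of the entire function
$$
D(\lambda)=e^{-\kappa L}\det(I-\Phi(\lambda)),
$$
and their orders are the algebraic multiplicities [7]. Translation invariance gives $D(0)=0$. We call a pulse *stable* if this zero is simple and all others have $\operatorname{Re}\lambda<0$. We call it *unstable* if some zero has $\operatorname{Re}\lambda>0$.

Eigenvalues with $\operatorname{Re}\lambda\ge0$ lie in a disc independent of $L$. Indeed, testing the second equation of (3) with $\bar s$ gives $\|s\|\le C\|r\|$. Testing the first with $\bar r$ then gives $\operatorname{Re}\lambda\,\|r\|^2+\|r'\|^2\le C\|r\|^2$, and hence also $|\operatorname{Im}\lambda|\le C$.

Put
$$
g_A=\frac{u_B}{\epsilon},\qquad g_B=\frac{u_B(1-u_B)}{\epsilon},\qquad \lambda_A=-g_A-\frac{c^2}4,\qquad \lambda_B=g_B-\frac{c^2}4 .
$$
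The spatial exponents of (3) at $X=A,B$ are $\kappa$ and
$$
\nu_X=-\tfrac c2+k_X,\qquad \tilde\nu_X=-\tfrac c2-k_X,\qquad k_X=\sqrt{\lambda-\lambda_X}.
$$
On $\Omega=\{\operatorname{Re}\lambda>-1\}\setminus(-\infty,\lambda_B]$ we have
$$
\operatorname{Re}\tilde\nu_X<-\tfrac c2<\operatorname{Re}\nu_B\le\operatorname{Re}\nu_A,\qquad \operatorname{Re}\kappa>0 .
$$

### B. Front and back

**(H1)** At $p=p_T$, Eq. (2) has a *front* $U_f$ from $B$ at $z=-\infty$ to $A$ at $z=+\infty$, which meets the levels $u=1/3$ and $u=1$ only transversally. It has a *back* $U_b=(u_b,u_b',0)$ from $A$ to $B$ with $0<u_b<1/3$. Moreover $\lambda_B\ne0$.

Following [6], *case I* means $\lambda_B<0$ and *case II* means $\lambda_B>0$. At $p_T$ define
$$
\alpha=\nu_A(0),\qquad -\beta+i\omega=\nu_B(0),\qquad \theta_*=\frac{\alpha}{\alpha+\beta}.
$$
Thus $\omega=0$ in case I, while $\beta=c/2$ and $\omega=\sqrt{\lambda_B}$ in case II. The tails of the back are
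$$
u_b\sim K_Ae^{\alpha z}\quad(z\to-\infty),\qquad u_b-u_B\sim\operatorname{Re}\big(K_Be^{(-\beta+i\omega)z}\big)\quad(z\to\infty),
$$
with $K_A>0$ and $K_B\neq0$.

In case I the back always exists, because $F(\cdot,0)$ is convex on $[0,1/3]$: it is the monotone Fisher–KPP wave with $c>2\sqrt{g_B}$ [16]. For $y=u_B-u_b$, convexity gives $y''+cy'+g_By>0$. Hence $e^{\beta z}(y'+(c-\beta)y)$ increases from $0$, which shows $K_B<0$. In case II the back exists whenever $u_B\le3/14$, because the energy $u'^2/2+\int_0^uF$ decreases and $\int_0^{1/3}F(u,0)\,du=(3-14u_B)/(324\epsilon)$. This covers the values $a=0.84$, $b=0.15$ of [6].

Fix $Z$ so large that both waves are close to their limits for $|z|\ge Z$. Then $v_f=0$ for $z\ge Z$, and $v_f=v_*e^{(z+Z)/c}$ for $z\le-Z$, with $v_*\ne0$. We use three solutions of (3) along the front:

- $Y^-$ has $s=0$ for $z\ge Z$, and $r\sim e^{\tilde\nu_Az}$ at $+\infty$.
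- $Y^+$ has $s=0$ for $z\le-Z$, and $r\sim e^{\nu_Bz}$ at $-\infty$.
- $Y^\kappa$ has $s=e^{\kappa z}$ for $z\le-Z$, and $r=O(|e^{\kappa z}|)$ at $-\infty$. It is defined and analytic where $\operatorname{Re}\nu_B<\operatorname{Re}\kappa$, including on the cut.

Define
$$
E_f(\lambda)=\lim_{z\to-\infty}e^{-\tilde\nu_Bz}r^-(z),\qquad G(\lambda)=e^{-\kappa Z}s^\kappa(Z).
$$
Let $E_b(\lambda)=\lim_{z\to-\infty}e^{-\tilde\nu_Az}r(z)$, where $r$ solves (4) along the back and $r\sim e^{\tilde\nu_Bz}$ at $+\infty$. The functions $E_f$ and $E_b$ are the Evans functions of front and back for the weight $e^{cz/2}$. Put $E=E_fE_b$.

For a vector $Y=(r,r',s)$ at $z=Z$, let $\xi^\lambda Y=(\xi_1,s)$. Here $\xi_1$ is the coefficient of $e^{\nu_Az}$ at $+\infty$ in the solution of (4) along the front with data $(r,r')$. The kernel of $\xi^\lambda$ is spanned by $Y^-(Z)$. We write $\xi=\xi^0$.

Let $U^u(z;p)$ and $U^s(z;p)$ continue $U_f$ in the unstable manifold of $B$ and the stable manifold of $A$, with $v^u(-Z)=v_*$. Set
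$$
M_c=\xi\,\partial_c(U^u-U^s)(Z),\qquad M_\epsilon=\xi\,\partial_\epsilon(U^u-U^s)(Z),\qquad Q=\xi\,Y^+(Z)\big|_{\lambda=0},
$$
and $e_1=(1,0)$. Square brackets denote $2\times2$ determinants.

**(H2)** The numbers $[M_c,M_\epsilon]$, $[M_c,e_1]$ and $[M_c,Q]$ are nonzero.

The first condition says that $(c,\epsilon)$ unfolds the T-point. The other two say that the coefficients
$$
\gamma_A=K_A\frac{[M_c,e_1]}{[M_c,M_\epsilon]},\qquad \gamma_B=-K_B\frac{[M_c,Q]}{[M_c,M_\epsilon]}
$$
do not vanish. We assume (H1) and (H2) throughout.

**Lemma 1.** *We have $G(0)=0$, $G'(0)\ne0$ and $E\not\equiv0$. In case I, $E_b$ has no zeros in $\Omega$, $E$ has a simple zero at $0$, and $R=G/E$ satisfies*
$$
R_0:=R(0)=\frac{\alpha\gamma_A}{\beta\gamma_B}.\tag{5}
$$

*Proof.* At $\lambda=0$ we have $Y^\kappa=qU_f'$ and $Y^-=\tilde qU_f'$ with $q,\tilde q\neq0$. Differentiate (3) in $\lambda$ and (2) in $c$. This shows that $\partial_\lambda Y^\kappa+q\,\partial_cU^u$ and $\partial_\lambda Y^-+\tilde q\,\partial_cU^s$ solve (3) at $\lambda=0$. They decay at $-\infty$ and $+\infty$ respectively, so both are multiples of $U_f'$. Therefore
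$$
\xi^\lambda Y^\kappa=\xi^\lambda\big(Y^\kappa-(q/\tilde q)Y^-\big)=-q\lambda M_c+O(\lambda^2).
$$

By definition $G=e^{-\kappa Z}[e_1,\xi^\lambda Y^\kappa]$. Evaluating the constant $e^{(c-\kappa)z}\det(Y^-,Y^+,Y^\kappa)$ at $-\infty$ and at $Z$ gives
$$
k_BE_f=k_Ae^{-\kappa Z}[\xi^\lambda Y^+,\xi^\lambda Y^\kappa].
$$
Hence
$$
G'(0)=qe^{-Z/c}[M_c,e_1],\qquad E_f'(0)=\frac{k_A}{k_B}\,qe^{-Z/c}[M_c,Q].\tag{6}
$$
In case II the second derivative is taken from $\operatorname{Im}\lambda>0$. Both numbers are nonzero.

A zero of $E_b$ is an $L^2$ eigenvalue of the self-adjoint operator $\partial_z^2-c^2/4+F_u(u_b,0)$, so it is real. Thus $E\not\equiv0$. In case I, $F_u(u_b,0)\le g_B$, so this operator has no spectrum above $\lambda_B$. Finally, at $\lambda=0$ take the solution $r$ that defines $E_b$, and evaluate the constant $e^{cz}(ru_b''-r'u_b')$ at both ends:
$$
\alpha K_Ak_AE_b(0)=-\beta K_Bk_B .
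$$
Together with (6), this gives (5). ∎

### C. Passage along a plateau

We write $L=L_A+L_B$ and $m=\min(L_A,L_B)$, with $m$ large. The positive constants $C,\eta$ are independent of both lengths and may change from line to line.

We use Shil'nikov's boundary value problem [17]. Center the coordinates at a hyperbolic equilibrium. Prescribe a small stable coordinate at $z=0$ and a small unstable coordinate at $z=T$. Then exactly one small solution on $[0,T]$ has these data, and it is $O(e^{-\eta z}+e^{-\eta(T-z)})$. Up to $O(e^{-\eta T})$ it is the sum of the solutions in the stable and unstable manifolds with the same data. It is the fixed point of a contraction, and so is holomorphic in the data and the parameters, and in $T$ for bounded $\operatorname{Im}T$.

The linear counterpart is the following.

**Lemma 2.** *Consider $Y'=(\mathcal A+V(z))Y$ on $[Z,T-Z]$, with $T\ge m$. Let the eigenvalues $\sigma_j^0$ of largest real part of a matrix $\mathcal A_0$ be simple, with eigenvectors $y_j$. Let $V_l$ and $V_r$ decay exponentially at $+\infty$ and $-\infty$, and suppose*
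$$
\mathcal A=\mathcal A_0+O(e^{-\eta m}),\qquad V=O(e^{-\eta z}+e^{-\eta(T-z)}),\qquad V=V_l(z)+V_r(z-T)+O(e^{-\eta m}).
$$
*Let $\sigma_j$ be the eigenvalues of $\mathcal A$ near $\sigma_j^0$, and $\bar\sigma=\max\operatorname{Re}\sigma_j$. The propagator from $y$ to $z\ge y$ is $O(e^{\bar\sigma(z-y)})$. The propagator across the whole interval is*
$$
Y\mapsto\sum_je^{\sigma_jT}\ell_j(Y)\,J_j(-Z)+O(e^{-\eta m}e^{\bar\sigma T}|Y|).\tag{7}
$$
*Here $\ell_j(Y)$ is the coefficient of $e^{\sigma_j^0z}y_j$ at $+\infty$ in the solution for $\mathcal A_0+V_l$ that equals $Y$ at $Z$. The solution $J_j$ for $\mathcal A_0+V_r$ is asymptotic to $e^{\sigma_j^0z}y_j$ at $-\infty$. The estimates are uniform on compact families.*

*Proof.* The $L^1$ norm of $V$ is bounded, so Gronwall's inequality gives the first bound. By variation of constants, a small change of the coefficients, of size $\delta$ in $L^1$, changes the propagator by $O(\delta)$ times that bound.

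Cut the interval at $m/4$ and $T-m/4$. Drop $V$ on the middle part, and use $\mathcal A_0+V_l$ and $\mathcal A_0+V_r$ on the outer parts. The total change is $O(me^{-\eta m})$ in $L^1$. On the outer parts, solutions approach their constant-coefficient asymptotics at an exponential rate (Levinson's theorem [18]). Multiplying the three propagators gives (7). ∎

The mirror statement holds for decreasing $z$, with the eigenvalues of smallest real part.

To estimate derivatives we keep $L$ real and allow $|\operatorname{Im}L_B|\le1$. The plateaus are then crossed along straight segments in the complex $z$-plane. Since $\operatorname{Im}z$ stays bounded, all estimates are unchanged. Passage along the front, for (2) and for (3), is real analytic in the data by the transversality in (H1), so it also extends to complex data. We write the proofs for real $L_B$. Expressions such as $\operatorname{Re}(\gamma_Be^{(-\beta+i\omega)L_B})$ stand for their holomorphic extensions.

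## III. Results

We first construct the branch and determine its limiting spectrum. We then treat the folds and stability in case I, and the folds in case II.

### A. The pulse branch and its spectrum

We place the front at $z=0$ and the back at $z=-L_B$ by requiring
$$
v(-Z)=v_*,\qquad u(-L_B-Z)=u_b(-Z).\tag{8}
$$
These conditions only select a translate and define $L_B$. Every ring pulse that follows the loop once, closely enough, therefore lies on the branch below.

**Theorem 1.** *There is $m_0$ such that for all $L_A,L_B\ge m_0$ there is a unique $L$-periodic solution of (2) and (8), with $p$ near $p_T$, that follows the loop once. It is $O(e^{-\eta m})$-close to the concatenation of front and back, $p=p_T+O(e^{-\eta m})$, and*
$$
\epsilon=\epsilon_L+\gamma_Ae^{-\alpha L_A}+\operatorname{Re}\big(\gamma_Be^{(-\beta+i\omega)L_B}\big)+O\big(e^{-\eta m}(e^{-\alpha L_A}+e^{-\beta L_B})\big).\tag{9}
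$$
*Here $\epsilon_L=\epsilon_T+O(e^{-\eta L})$ does not depend on $L_B$. At fixed $L$, (9) may be differentiated twice in $L_B$ with the same error.*

*Proof. Step 1: existence.* Solve Shil'nikov's problem near $A$ on $[Z,L_A-Z]$ and near $B$ on $[Z-L_B,-Z]$. The unstable coordinate at $B$ is $v$, which is fixed by (8). Five data and the two parameters remain. They must satisfy three matching equations across the front, three across the back, and the second condition in (8).

Up to $O(e^{-\eta m})$, these are the equations for the two heteroclinic orbits. The limiting front equations involve only $p$ and the stable coordinate $x$ at $A$, and they are nondegenerate because $[M_c,M_\epsilon]\ne0$. The limiting back equations are nondegenerate because $W^u(A)$ crosses the plane $v=0$, which contains $W^s(B)$, transversally. The errors are holomorphic, so they are also small in $C^1$. The implicit function theorem gives existence, uniqueness, holomorphy in $L_B$ and the stated closeness.

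*Step 2: the two tails.* On $[Z,L-Z]$ we have exactly $v=v_*e^{(z-L+Z)/c}$. Let $\hat U(z;x,p)$ be the Shil'nikov solution near $A$ on this whole interval with stable coordinate $x$ at $Z$ and unstable data $v=v_*$, zero otherwise, at $L-Z$. It has the same $v$ as the pulse and does not otherwise involve $L_B$.

On the $A$ plateau, $d_A=u-\hat u$ solves a linear homogeneous equation of the form (4), with $\lambda=0$ and $F_u$ replaced by a difference quotient. Lemma 2 applies. The left limiting coefficient is $F_u(U_f)$, so $\ell=\xi_1$. The right one is $F(u_b,0)/u_b$, so $J=(u_b,u_b')/K_A$.

At $z=Z$ the vector $(d_A,d_A')$ lies in the unstable eigendirection, where $\xi_1\neq0$. At the right end it equals $(u_b,u_b')(-Z)+O(e^{-\eta m})$. Hence
$$
\xi(d_A,d_A',0)=K_Ae^{-\alpha L_A}\big(1+O(e^{-\eta m})\big)e_1 .\tag{10}
$$

On the $B$ plateau, $U^u(\cdot\,;p)$ has the same $v$ as the pulse, so Lemma 2 also applies to $d_B=u-u^u$. The left limiting coefficient is $F(u_b,0)/(u_b-u_B)$, and the left data are $(u_b-u_B,u_b')(Z)+O(e^{-\eta m})$. The right limiting coefficient is $F_u(U_f)$. Thus
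$$
(d_B,d_B',0)(-Z)=\operatorname{Re}\big(K_Be^{(-\beta+i\omega)L_B}Y^+(-Z)\big)+O(e^{-\eta m}e^{-\beta L_B}).\tag{11}
$$

In (10) and (11) the exponents are at first those at $p$. They may be replaced by those at $p_T$ within the error of (9). To see this, fix a large $N$. For a plateau shorter than $Nm$, the relative change is $O(me^{-\eta m})$. For a longer one, both versions of its exponential are below $e^{-\eta m}$ times the exponential of the other plateau.

*Step 3: matching.* The map $(x,p)\mapsto U^u(Z;p)-\hat U(Z;x,p)$ is $O(e^{-\eta L})$-close to the limiting front equation. It therefore has a nondegenerate zero $(x_L,c_L,\epsilon_L)$, independent of $L_B$. The matching equation of the pulse differs from it by $O(|d_A(Z)|+|d_B(-Z)|)$, where the norms include first derivatives. So the two zeros differ by the same order.

Linearize and apply $\xi$, which annihilates the limiting $x$-derivative. With an error as in (9),
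$$
M_c(c-c_L)+M_\epsilon(\epsilon-\epsilon_L)=K_Ae^{-\alpha L_A}e_1-\operatorname{Re}\big(K_Be^{(-\beta+i\omega)L_B}Q\big).
$$
Taking the determinant with $M_c$ gives (9). Cauchy's estimate gives the derivatives. ∎

Letting $L_A\to\infty$ in (9) yields the pulses on the line with background $A$. Letting $L_B\to\infty$ yields those with background $B$. In case I, the signs of $\gamma_B$ and $\gamma_A$ therefore tell on which side of $\epsilon_T$ these two branches lie.

We now put $\Lambda(\lambda)=\nu_AL_A+\nu_BL_B$, evaluated at the parameters of the pulse.

**Lemma 3.** *On compact subsets of $\Omega$,*
$$
D=Ee^{\Lambda}-G+O(e^{-\eta m})(1+|e^\Lambda|)\qquad\text{where }\operatorname{Re}\nu_B<\operatorname{Re}\kappa,\tag{12}
$$
$$
D=e^\Lambda\big(E+O(e^{-\eta m})\big)\qquad\text{where }\operatorname{Re}\nu_B>0.\tag{13}
$$
*These two regions cover $\Omega$.*

*Proof.* Since $\Phi$ is $3\times3$ and $\det\Phi=e^{(\kappa-c)L}$,
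$$
D=e^{-cL}\operatorname{tr}\Phi^{-1}-e^{-\kappa L}\operatorname{tr}\Phi+e^{-\kappa L}-e^{-cL}.
$$
The last two terms are within the stated errors.

For decreasing $z$, the exponent $\tilde\nu_X$ is simple and dominant on each plateau. Starting at $z=Z$, cross the front, the $B$ plateau, the back and the $A$ plateau, using Lemma 2 twice. Up to the factor $e^{-\tilde\nu_AL_A-\tilde\nu_BL_B}=e^{cL+\Lambda}$ and an error $O(e^{-\eta m})$, the result is a map with range in the span of $Y^-(Z)$. It multiplies this vector by $E_fE_b$. Hence
$$
e^{-cL}\operatorname{tr}\Phi^{-1}=e^\Lambda\big(E+O(e^{-\eta m})\big).
$$

For increasing $z$, the system is triangular on $[Z-L,-Z]$. Let $P$ be the propagator of (4), and let $H$ be the propagator of (3) from $-Z$ to $Z$. Lemma 2 gives
$$
|P(-Z,y)|\le C\exp\int_y^0\operatorname{Re}\nu\,dz,\tag{14}
$$
where $\nu=\nu_B$ on $[-L_B,0]$ and $\nu=\nu_A$ further left. The first two diagonal entries of $\Phi$ are therefore $O(|e^\Lambda|)$, and are negligible after multiplication by $e^{-\kappa L}$. The third entry, multiplied by $e^{-\kappa L}$, is the third component of $e^{-\kappa Z}H(I,e^{-\kappa Z})^T$, where
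$$
I=-\int_{Z-L}^{-Z}P(-Z,y)\,(0,F_v)^T\,e^{\kappa y}\,dy .
$$

Suppose $\operatorname{Re}\nu_B<\operatorname{Re}\kappa$. Since $\operatorname{Re}\nu_B\le\operatorname{Re}\nu_A$, the exponent in (14) is convex in $y$, so $|P|\le C(1+|e^\Lambda|)$. The range $y<-m/4$ thus contributes $O(e^{-\eta m})(1+|e^\Lambda|)$ to $I$. The rest is $O(e^{-\eta m})$-close to the corresponding convergent integral along the front over $(-\infty,-Z]$. That integral is $(r,r')$ for $Y^\kappa(-Z)$. This yields $G$ and proves (12).

If $\operatorname{Re}\nu_B>0$, then (14) is at most $C|e^\Lambda|e^{-\eta(L-|y|)}$. So both $I$ and $1$ are $O(e^{-\eta L}|e^\Lambda|)$, which proves (13). ∎

For $0\le\theta\le1$ define, at $p_T$,
$$
\nu_\theta=(1-\theta)\nu_A+\theta\nu_B,\qquad h_\theta=\operatorname{Re}\nu_\theta,\qquad y_\theta=\inf\{y>0:h_\theta(iy)>0\}.
$$
The function $h_\theta$ is continuous across the cut and strictly increasing in $|\operatorname{Im}\lambda|$. Also $y_\theta>0$ exactly when $\theta>\theta_*$.

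**Theorem 2.** *Let $m\to\infty$ and $L_B/L\to\theta$. On $\operatorname{Re}\lambda>-1$, the eigenvalue counting measure divided by $L$ converges vaguely to*
$$
\mu_\theta=\frac1{2\pi}\Delta\max(h_\theta,0).
$$
*The number of eigenvalues with $\operatorname{Re}\lambda>0$ is $n(\theta)L+o(L)$, where*
$$
n(\theta)=\frac1\pi\lim_{y\downarrow y_\theta}\operatorname{Im}\nu_\theta(iy).\tag{15}
$$
*In particular $n(\theta)>0$ for $\theta>\theta_*$.*

*Proof.* The functions $L^{-1}\log|D|$ are subharmonic. By Gronwall's inequality they are locally uniformly bounded above.

At points of $\Omega$ with $h_\theta>0$ and $E\ne0$, they tend to $h_\theta$ by Lemma 3. At points with $h_\theta<0$ we have $\operatorname{Re}\nu_B<0$, and (12) gives $D\to-G$. The function $G$ is analytic on the convex set $\{\operatorname{Re}\lambda>-1,\ \operatorname{Re}\nu_B<0\}$, which contains $0$, and $G'(0)\ne0$. So its zeros there are isolated. Hence $L^{-1}\log|D|\to\max(h_\theta,0)$ almost everywhere.

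A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ or has an $L^1_{\rm loc}$-convergent subsequence [19]. The convergence therefore holds in $L^1_{\rm loc}$. Applying $\Delta/2\pi$ proves the first claim.

The unstable eigenvalues lie in a fixed disc. The measure $\mu_\theta$ has no atoms, and its support meets the imaginary axis in finitely many points. So $n(\theta)$ is the $\mu_\theta$-mass of a large right half-disc. By Gauss's theorem and the Cauchy–Riemann equations, $2\pi$ times this mass is the increment of $\operatorname{Im}\nu_\theta$ along the part of the boundary where $h_\theta>0$. That part runs from $-iy_\theta$ around to $iy_\theta$, which gives (15). ∎

The measure $\mu_\theta$ is carried by the curve $h_\theta=0$ and by the real points $\lambda\le\lambda_B$ with $h_\theta>0$. The curve moves from the essential-spectrum parabola of $A$ at $\theta=0$ to that of $B$ at $\theta=1$, and it passes through the origin at $\theta_*$. For $0<\theta<1$ neither parabola carries eigenvalues at order $L$.

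The real part of the support lies in the interval from $\lambda_A+c^2/(4(1-\theta)^2)$ to $\lambda_B$. This piece of the absolute spectrum of $B$ shrinks as $\theta$ grows and disappears at $\theta=1-c/(2\sqrt{g_A+g_B})$. This accounts for the conversion of real eigenvalues into a moving parabola seen in [6].

### B. Case I

A *fold* is a zero of $d\epsilon/dL_B$ at fixed $L$. Put
$$
L_*=\theta_*L-\frac{\ln|R_0|}{\alpha+\beta}.
$$

**Theorem 3.** *In case I, let $m_0$ and $L$ be large. If $\gamma_A\gamma_B<0$, the branch $m_0\le L_B\le L-m_0$ has no fold. If $\gamma_A\gamma_B>0$, it has exactly one. This fold is nondegenerate and lies at $L_B=L_*+O(e^{-\eta L})$.*

*Proof.* Up to the error in (9),
$$
\frac{d\epsilon}{dL_B}=\alpha\gamma_Ae^{-\alpha L_A}-\beta\gamma_Be^{-\beta L_B},\qquad 
\frac{d^2\epsilon}{dL_B^2}=\alpha^2\gamma_Ae^{-\alpha L_A}+\beta^2\gamma_Be^{-\beta L_B}.
$$
For opposite signs, the first derivative never vanishes. For equal signs, the second never vanishes and the first changes sign. By (5), its zero satisfies $e^{\alpha L_A-\beta L_B}=R_0(1+O(e^{-\eta m}))$. This forces $m\ge\eta L$ and gives the stated location. ∎

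For stability we need the front to be stable in the weighted norm, as on the line [4].

**(H3)** The only zero of $E_f$ in $\operatorname{Re}\lambda\ge0$ is $\lambda=0$.

**Theorem 4.** *In case I, assume (H3) and let $m_0$ and $L$ be large. There is $L_c$ such that the pulse is stable for $m_0\le L_B<L_c$ and unstable for $L_c<L_B\le L-m_0$.*

*(i) If $\gamma_A\gamma_B>0$, then $L_c$ is the fold. One real eigenvalue passes through zero there with nonzero speed.*

*(ii) If $\gamma_A\gamma_B<0$, then $L_c=L_*+O(1/L)$. A pair of simple eigenvalues crosses the imaginary axis there with nonzero speed, at*
$$
\lambda=\pm\frac{i\pi}{\tau L}+O(L^{-2}),\qquad \tau=\frac{1-\theta_*}{c+2\alpha}+\frac{\theta_*}{c-2\beta}.
$$

*Proof.* We choose a small radius $\rho$, then $\delta\ll\rho$, and then $m_0$ and $L$ large. Only a bounded set of $\lambda$ matters. On $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}\nu_X(\lambda)\ge\nu_X(0)$, with equality only at $0$.

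*Step 1: away from the threshold.* Let $L_B/L\le\theta_*-\delta$. Then $\operatorname{Re}\Lambda\ge\eta L$ on the closed right half-plane and on a small disc about $0$. Lemma 3 gives $De^{-\Lambda}=E+O(e^{-\eta m})$ there. By (H3), Lemma 1 and Rouché's theorem, $D$ has exactly one zero in this set, and it is the translation eigenvalue. The pulse is stable.

Let $L_B/L\ge\theta_*+\delta$. If pulses that are not unstable existed with arbitrarily large $m$, a subsequence would contradict $n(\theta)>0$ in Theorem 2.

*Step 2: reduction near the threshold.* Let $|L_B/L-\theta_*|\le\delta$. Now $m\ge\eta L$, so we may replace $p$ by $p_T$ in $\Lambda$. For $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\rho$ we still have $\operatorname{Re}\Lambda\ge\eta L$, so there are no eigenvalues in that range.

On $|\lambda|\le2\rho$ put
$$
\Psi=\Lambda-\log\big(R/\operatorname{sgn}R_0\big).
$$
The remainder in (12) vanishes at $\lambda=0$, because $D$, $E$ and $G$ do. Dividing it by $\lambda$ costs at most a factor $CL$. For $|\lambda|<1/L$ this follows from the maximum principle, since $|e^\Lambda|$ varies there by a bounded factor. Therefore
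$$
D/G=\operatorname{sgn}(R_0)\,e^\Psi-1+O(e^{-\eta L})(1+|e^\Psi|).\tag{16}
$$
The zeros of $D/G$ are the eigenvalues in the disc, with the translation eigenvalue removed once.

Since $\nu_X'=1/(2k_X)$ and $\nu_X''=-1/(4k_X^3)$, our choices ensure
$$
|\Psi'/L-\tau|\le\tau/10,\qquad \operatorname{Re}\Psi''\le-\eta L .\tag{17}
$$
So $\Psi$ is univalent, and $\operatorname{Re}\Psi=0$ is a nearly vertical arc passing within $O(\delta)$ of the origin. Apply Rouché's theorem to (16) in the variable $\Psi$. The zeros in $|\lambda|\le\rho$ are simple and correspond one to one, within $O(e^{-\eta L})$, to the points
$$
\lambda_n=\Psi^{-1}(i\pi n),\qquad(-1)^n=\operatorname{sgn}R_0 ,
$$
in a slightly larger disc. Each of these points in $|\lambda|\le\rho$ is accompanied by such a zero.

*Step 3: the first crossing.* Along $\lambda(t)=\Psi^{-1}(it)$, $t>0$, the imaginary part is comparable to $t/L$. Since $\Psi'$ is real on the real axis, (17) gives
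$$
\frac{d}{dt}\operatorname{Re}\lambda=\frac{\operatorname{Im}\Psi'}{|\Psi'|^2}\le-\frac{\eta t}{L^2}.
$$
Thus $\operatorname{Re}\lambda_n$ decreases with $|n|$ in steps of at least $\eta L^{-2}$, which exceed the errors. The leading zero is the real one, $n=0$, if $R_0>0$. It is the pair $n=\pm1$ if $R_0<0$.

Moreover
$$
\frac{d\lambda_n}{dL_B}=\frac{\nu_A-\nu_B}{\Psi'}
$$
has real part at least $\eta/L$. By Cauchy's estimate, the same holds for the true leading eigenvalue. Its real part has opposite signs at $L_B/L=\theta_*\pm\delta$, so it crosses the axis exactly once. This defines $L_c$.

If $R_0<0$, the crossing satisfies $\Psi(iy)=i\pi+O(e^{-\eta L})$, where
$$
\Psi(iy)=(\alpha+\beta)(L_*-L_B)+iy\Psi'(0)+O(Ly^2).
$$
By (17), $y=O(1/L)$. Hence $L_c=L_*+O(1/L)$ and $\Psi'(0)=\tau L+O(1)$. This proves (ii).

If $R_0>0$, differentiate (2) in $L_B$ at the fold, and denote this derivative by a dot. The linearized operator maps $(\dot u,\dot v)$ to $-\dot c\,(u',v')$. By (8), $\dot v(-Z)=0$ while $v'(-Z)\ne0$, and $\dot u\neq0$ at the back. So $(\dot u,\dot v)$ is not a multiple of $(u',v')$, and $0$ is a multiple eigenvalue. Thus $D/G$ vanishes at $0$. Since $\Psi(0)$ is real, this zero has $n=0$, which proves (i). ∎

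For $a=0.84$ and $b=0.07$, Ref. [6] gives $\epsilon_T\approx0.10744$ and $\lambda_B\approx-0.03847$. Substitution yields
$$
\alpha\approx0.369,\qquad\beta\approx0.670,\qquad\theta_*\approx0.355,\qquad\tau\approx1.17 .
$$
On a large ring the pulse thus remains stable until the unstable state covers about 35.5% of it.

The pulses in [6] with background $A$ lie below $\epsilon_T$, and those with background $B$ lie above. If the branches on the line reach the T-point from these sides, then $\gamma_B<0<\gamma_A$ and alternative (ii) holds. There is then no saddle-node, and the first instability has frequency about $2.7/L$.

Whatever the signs, two saddle-nodes near the T-point cannot persist as $L\to\infty$. The parameter values shown in [6] near the two turning points, at $L=200$, differ by $2\times10^{-11}$. By (9), the natural scale of $\epsilon$ near the threshold is a constant times $e^{-\beta\theta_*L}\approx2\times10^{-21}$. This suggests that the reported hysteresis is a discretization effect. We do not prove that, since our constants are not explicit.

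### C. Case II

On the line the branch has infinitely many folds [3, 4]. The ring cuts this spiral off.

**Theorem 5.** *In case II, let $m_0$ be large and fixed. As $L\to\infty$, the branch has*
$$
\frac{\omega\,\theta_*}{\pi}L+O(1)
$$
*folds. There is $C_0$ such that all folds with $L_B\le\theta_*L-C_0$ are nondegenerate, and there are none with $L_B\ge\theta_*L+C_0$. If $L_B/L\to\theta\in(0,\theta_*]$, the pulse has $\omega L_B/\pi+o(L)$ unstable eigenvalues.*

*Proof.* Put $w=e^{(\alpha+\beta)(L_B-\theta_*L)}$. By Theorem 1, for a constant phase $\varphi$,
$$
e^{\beta L_B}\frac{d\epsilon}{dL_B}=|\gamma_B|\sqrt{\beta^2+\omega^2}\,\cos(\omega L_B+\varphi)+\alpha\gamma_Aw+O(e^{-\eta m})(1+|w|).
$$
Choose $C_0$ large. For $L_B\le\theta_*L-C_0$ this is a $C^1$-small perturbation of the cosine, with one simple zero per half-period. For $L_B\ge\theta_*L+C_0$ the second term dominates and there is no zero.

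On the interval in between, the function is holomorphic and bounded in a fixed complex neighborhood, and it is bounded away from zero at the right endpoint. Jensen's formula bounds the number of its zeros independently of $L$.

The last claim follows from (15) with $y_\theta=0$. ∎

To leading order the number of unstable eigenvalues therefore equals the number of folds passed, as observed in [6].

## IV. Conclusion

Near a nondegenerate T-point, the fraction $L_B/L$ organizes the pulse branch on a large ring. Its critical value $\alpha/(\alpha+\beta)$ depends only on the linearizations at the two homogeneous states and on the wave speed. In case I it is the sharp stability boundary, which extends stability from $L_B\ll L$ to a definite fraction of the ring. In case II it is where the cascade of saddle-nodes ends.

The scenario with two saddle-nodes is replaced by a dichotomy. If the two pulse branches on the line lie on the same side of the T-point, there is one saddle-node and stability ends there. If they lie on opposite sides, there is none, and stability ends in an oscillation whose period $2\tau L$ is twice the round-trip time of a perturbation.

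We have not verified (H1)–(H3) at particular parameter values. These conditions involve only the front and the back and can be tested without a computation on the ring. Our stability statements are spectral. Whether the oscillatory instability saturates or leads directly to backfiring remains open.
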